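\documentclass[aps,prd,a4paper,nofootinbib,onecolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Dw}{D_{\rm w}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Memory-dependent heavy-quark diffusion in a relativistic thermal medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how memory changes the spatial diffusion coefficient $D_s$ of a relativistic heavy quark. We use a generalized Langevin equation with an energy-dependent momentum diffusion coefficient $B(E)$, for which the J\"uttner distribution is exactly stationary, and kernels consisting of a white part and an exponential or multi-exponential tail. At fixed integrated friction, $D_s$ is independent of the kernel if and only if $B$ is constant. In every other case a positive tail raises $D_s$, which is then a strictly increasing and concave function of the memory time, while a negative tail lowers it. We find the exact range of $D_s$ for every nonzero weight of the white part and show that these ranges together cover $(0,\infty)$. We also obtain the leading memory correction in $T/m$ for all these kernels. For constant drag $A$ and exponential memory time $\tau_m$, the relativistic Einstein estimate of $D_s$ is multiplied by $1+(T/m)^2[5/6+A\tau_m/(2+A\tau_m)]+O(T^3/m^3)$. The memory independence recently inferred from simulations is therefore only approximate.
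\end{abstract}

\maketitle

\section{Introduction}

Charm and beauty quarks are created in the first instants of a relativistic nuclear collision and scatter many times in the quark-gluon plasma (QGP) before they hadronize. Each scattering transfers a small fraction of their momentum, so the motion of a heavy quark (HQ) is usually described by Langevin or Fokker--Planck equations~\cite{Svetitsky,MooreTeaney,He}. The spatial diffusion coefficient $D_s$ summarizes the coupling to the medium, and it is the quantity through which transport models are compared with lattice QCD.

The force exerted by the medium has a finite correlation time. This memory delays thermalization and modifies heavy-flavor observables~\cite{Ruggieri,Prakash,Hong}. Nair, Torres-Rincon and Das~\cite{NTD} recently asked whether it also modifies $D_s$. For an exponential kernel they showed that it does not in the non-relativistic limit. In the relativistic case they used a constant drag $A$ and the momentum diffusion coefficient
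\be B(E)=AT(E+T) . \label{eq:BNTD}\ee
Their simulations showed no significant dependence on the memory time $\tau_m$, and they concluded that $D_s$ depends only on $A$, $T$ and the mass $m$. They also found agreement with the estimate
\be D_E=\frac{T^2}{\la B\ra}=\frac{T}{A(\la E\ra+T)} , \label{eq:DE}\ee
which they presented as a guess.

Analytical results on relativistic diffusion constants have so far concerned white noise, in one dimension~\cite{Lindner,DunkelHanggi} and in higher dimensions~\cite{AngstFranchi}. A relativistic equation with memory and additive noise, that is, with constant $B$, was derived in Ref.~\cite{Petrosyan}. Its equilibrium and its white-noise and Newtonian limits were analyzed in Ref.~\cite{Baker}. The effect of memory on diffusion in a periodic potential was studied in Refs.~\cite{Ottobre,PSV}. We know of no analytical result on $D_s$ when memory and an energy-dependent $B$ are both present.

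In this paper we treat that case. For any non-constant $B(E)$ of at most linear growth, we prove that memory does change $D_s$ and we determine the sign of the change (Secs.~\ref{sec:pos} and~\ref{sec:neg}). We then show that, at fixed $B(E)$, $T$ and $m$, the choice of kernel can give $D_s$ any positive value (Sec.~\ref{sec:range}). These statements hold at every $T/m$. Finally, we compute the leading term of the effect in $T/m$ at arbitrary memory time (Sec.~\ref{sec:mass}).

Our tools come from earlier work. The placement of the state-dependent factors in the memory integral is modeled on nonlinear system-bath couplings~\cite{Zwanzig,Lindenberg}, and the use of ancillary variables is standard~\cite{Ceriotti,Ottobre,Ruggieri}. Variational estimates of Green--Kubo integrals are described in Ref.~\cite{KLO}. Related bounds for underdamped Langevin dynamics appear in Refs.~\cite{HairerPavliotis,Ye}.

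\section{The relativistic Langevin equation with white noise}
\label{sec:white}

In this section we fix the notation and recall the memoryless problem, which is the reference point for all that follows.

\subsection{Langevin equation and equilibrium}

Let $m>0$, $E=\sqrt{p^2+m^2}$ and $\bm v=\bm p/E$. We assume throughout that $B(E)$ is smooth on $[m,\infty)$, that it is bounded below by a positive constant, and that $B'$ and $B''$ are bounded. This includes Eq.~\eqref{eq:BNTD}. With $\sigma=\sqrt B$, the Langevin equation in the Stratonovich prescription is~\cite{He,NTD}
\be
\frac{\dd\bm p}{\dd t}=\sigma\,(\bm\eta-\bm b) ,\qquad
\bm b=\frac{\sigma\bm v}{T}-\nabla_p\sigma=\frac{\Gamma\bm p}{\sigma} ,\qquad
\Gamma=\frac1E\Big(\frac BT-\frac{B'}2\Big) ,
\label{eq:LE}
\ee
where $\la\eta^i(t)\eta^k(s)\ra=2\delta^{ik}\delta(t-s)$. Its equilibrium is the J\"uttner distribution, proportional to $e^{-E/T}$.

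We write $\la f\ra$ for the equilibrium average, $\la f,g\ra=\la fg\ra$ and $\|f\|^2=\la f,f\ra$, with Cartesian indices summed. The operator $\nabla_0=\sigma\nabla_p$ has the adjoint $\nabla_0^*=-\nabla_0+\bm b$, and the generator of Eq.~\eqref{eq:LE} is
\be L_0=-\nabla_0^*\cdot\nabla_0 . \ee

One elementary fact will be used several times:
\be
\text{if $\nabla_0f$ is a nonzero constant vector, then $B$ is constant.}
\label{eq:fact}
\ee
Indeed, if $\nabla_pf=\bm k/\sigma$, taking the curl gives $\nabla_p\sigma\times\bm k=0$. Since $\nabla_p\sigma$ is radial, it vanishes.

\subsection{Green--Kubo integral and the Einstein estimate}

Fix a unit vector $\bm n$ and put $v=\bm n\cdot\bm v$, $b=\bm n\cdot\bm b$. For independent HQs the Green--Kubo formula for the current~\cite{NTD} reduces to
\be D_s=\int_0^\infty\dd t\,\la v(t)v(0)\ra . \label{eq:GK}\ee
We call its white-noise value $\Dw$. In terms of
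\be \phi=(-L_0)^{-1}v ,\qquad \bm w=\nabla_0\phi , \ee
it is $\Dw=\la v,\phi\ra=\|\bm w\|^2$. Appendix~\ref{app:tech} shows that $\phi$ exists and that $\|\nabla_0\bm w\|$ is finite.

Since $\la v\,\bm n\cdot\bm p\ra=T$, expanding the square gives
\be
\Dw-\frac{T^2}{\la B\ra}=\Big\|\nabla_0\Big(\phi-\frac{T\,\bm n\cdot\bm p}{\la B\ra}\Big)\Big\|^2 .
\label{eq:DwDE}
\ee
The estimate $D_E$ is thus the usual variational lower bound with a linear trial function. If $B$ is constant, then $\phi=T\bm n\cdot\bm p/B$ and $\Dw=T^2/B$.

\section{Colored noise and the relativistic generalized Langevin equation}

We now introduce memory in a way that leaves both the equilibrium distribution and the integrated friction unchanged.

\subsection{Generalized Langevin equation and equilibration}

We consider the kernels
\be
K(t)=2a_0\delta(t)+\sum_{j=1}^Na_j\lambda_je^{-\lambda_j|t|} ,\qquad \sum_{j=0}^Na_j=1 ,
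\label{eq:K}
\ee
with $N\ge1$, $\lambda_j>0$ and $a_0\ge0$. The weights $a_1,\dots,a_N$ are nonzero and have a common sign $\epsilon=\pm1$. We speak of a positive tail if $\epsilon=+1$, so that $a_0<1$, and of a negative tail if $\epsilon=-1$, so that $a_0>1$. In both cases $K$ has a positive Fourier transform and $\int_0^\infty K\,\dd t=1$. The memory time is
\be \tau_m=\sum_{j=1}^N\frac{|a_j|}{\lambda_j} . \ee
The exponential kernel of Ref.~\cite{NTD} is the case $a_0=0$, $N=1$.

The equation of motion is
\be
\frac{\dd\bm p}{\dd t}=-\int_0^t\dd s\,K(t-s)\sqrt{\frac{B(E_t)}{B(E_s)}}\,\Gamma(E_s)\,\bm p(s)+\sqrt{B(E_t)}\,\bm\eta(t) ,
\label{eq:GLE}
\ee
with Gaussian noise $\la\eta^i(t)\eta^k(s)\ra=\delta^{ik}K(t-s)$. The white part of the noise is read in the Stratonovich sense. Equation~\eqref{eq:GLE} reduces to Eq.~\eqref{eq:LE} for $K=2\delta$, and to the linear equation of Ref.~\cite{NTD} in the non-relativistic limit. For constant $B$ it is the force-free equation of Refs.~\cite{Petrosyan,Baker}.

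Reference~\cite{NTD} does not spell out at which time the energy-dependent coefficients enter the memory integral. We choose the ordering in Eq.~\eqref{eq:GLE} because it preserves the J\"uttner distribution exactly. Appendix~\ref{app:order} examines other orderings in perturbation theory. They shift the equilibrium distribution, and they also make $D_s$ depend on $\tau_m$.

To obtain a Markov process, introduce ancillary vectors $\bm z_1,\dots,\bm z_N$ and define
\be
c_j=\sqrt{|a_j|\lambda_j} ,\qquad \bm Z=\sum_jc_j\bm z_j ,\qquad \bm Y=\sum_j\frac{c_j}{\lambda_j}\bm z_j .
\ee
Sums over $j$ run from $1$ to $N$. Let
\be
\dd\bm p=\sigma\circ\big[(\bm Z-a_0\bm b)\,\dd t+\dd\bm W_0\big] ,\qquad
\dd\bm z_j=-(\lambda_j\bm z_j+\epsilon c_j\bm b)\,\dd t+\dd\bm W_j .
\label{eq:embed}
\ee
For each Cartesian component, the nonzero covariances are $\dd W_0^2=2a_0\dd t$, $\dd W_j^2=2\lambda_j\dd t$ and $\dd W_0\dd W_j=(\epsilon-1)c_j\dd t$. The $\bm z_j(0)$ are independent standard Gaussians.

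Solving for $\bm z_j$ produces the friction kernel $K$, because $\epsilon c_j^2=a_j\lambda_j$. The remaining force is Gaussian. Its correlation at $t>s$ is $\sum_j[c_j^2+(\epsilon-1)c_j^2]e^{-\lambda_j(t-s)}=K(t-s)$. Hence Eq.~\eqref{eq:embed} is equivalent to Eq.~\eqref{eq:GLE}.

With $\nabla_j=\partial/\partial\bm z_j$ and $\nabla_j^*=-\nabla_j+\bm z_j$, the generator is
\be
L=-\sum_{\alpha,\beta=0}^N\nabla_\alpha^*\cdot M_{\alpha\beta}\nabla_\beta ,\qquad
M_{00}=a_0 ,\quad M_{0j}=\epsilon c_j ,\quad M_{j0}=-c_j ,\quad M_{jj}=\lambda_j ,
\label{eq:L}
\ee
all other entries being zero. This divergence form shows that
\be \pi\propto\exp\Big(-\frac ET-\frac12\sum_jz_j^2\Big) \ee
is stationary. The HQ momentum therefore has the J\"uttner distribution in equilibrium for every kernel. From now on averages are taken with $\pi$.

\subsection{Green--Kubo integral in the presence of memory}

Appendix~\ref{app:tech} proves that the velocity correlation decays exponentially and justifies the integrations by parts used below. We may thus write
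\be
D_s=\la v,u\ra=\cE(u) ,\qquad u=(-L)^{-1}v .
\label{eq:Dsu}
\ee
Here $\cE(f,g)$ is the form built from the symmetric part of $M$, so that $\cE(f)\equiv\cE(f,f)=\la f,-Lf\ra$. The function $u$ is smooth and is odd under $(\bm p,\bm z)\to(-\bm p,-\bm z)$.

A natural approximation to $u$ is $\phi+\bm Y\cdot\bm w$. Define
\be \rho^i=Y^k\nabla_0^iw^k ,\qquad \|\bm\rho\|^2=\tau_m\|\nabla_0\bm w\|^2 . \label{eq:rho}\ee
Using $a_0+\epsilon\sum_jc_j^2/\lambda_j=1$ in Eq.~\eqref{eq:L}, we find
\be
-L(\phi+\bm Y\cdot\bm w)=v+r ,\qquad r=a_0\nabla_0^*\cdot\bm\rho-\sum_jc_j\nabla_j^*\cdot\bm\rho .
\label{eq:resid}
\ee
If $B$ is constant, then $\bm w$ is constant and $r=0$. Consequently
\be D_s=T^2/B\quad\text{for every kernel and every $T/m$}\qquad(\text{constant }B) . \label{eq:const}\ee
Relativistic kinematics alone does not produce a memory dependence.

\section{Results}

In Secs.~\ref{sec:pos}--\ref{sec:range} we assume that $B$ is not constant. To vary $\tau_m$ we stretch the kernel, $K(t)\to K(t/\tau)/\tau$, which sends $\lambda_j\to\lambda_j/\tau$ and $\tau_m\to\tau\,\tau_m$ at fixed weights.

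\subsection{Positive tails: memory enhances diffusion}
\label{sec:pos}

For $\epsilon=+1$ we will show that \emph{$D_s$ is a strictly increasing and concave function of $\tau_m$}, and that
\be
\Dw<D_s\le\Dw+\tau_m\|\nabla_0\bm w\|^2 .
\label{eq:posbounds}
\ee

Write $L=-\cS+\cA$, where
\be
\cS=-a_0L_0+\cN ,\qquad \cN=\sum_j\lambda_j\nabla_j^*\cdot\nabla_j ,\qquad
\cA=\bm Z\cdot\nabla_0-\sum_jc_j\bm b\cdot\nabla_j .
\ee
The operator $\cS$ is symmetric, with form $\cE$, and $\cA$ is antisymmetric. We write $\cN(f,g)=\sum_j\lambda_j\la\nabla_jf,\nabla_jg\ra$ and $\cN(f)=\cN(f,f)$. Split $u=u_++u_-$ into parts even and odd under $\bm z\to-\bm z$. Then
\be
\cS u_+-\cA u_-=v ,\qquad \cS u_-=\cA u_+ ,\qquad D_s=\la v,u_+\ra=\cE(u_+)+\cE(u_-) .
\label{eq:evenodd}
\ee

\subsubsection{Strict enhancement}

The effect of memory is controlled by
\be Q=\cN(u_+)+a_0\|\nabla_0u_-\|^2 . \ee
We first show that $Q>0$. Suppose that $Q=0$. Then $u_+$ depends only on $\bm p$, and $a_0L_0u_-=0$. The second relation in Eq.~\eqref{eq:evenodd} becomes $\cN u_-=\bm Z\cdot\bm k$ with $\bm k=\nabla_0u_+$. Its only solution odd in $\bm z$ is $u_-=\bm Y\cdot\bm k$.

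The first relation now says that $\cA u_-$ is independent of $\bm z$. Its quadratic part $Z^iY^l\nabla_0^ik^l$ must vanish, so
\be \frac{\partial k^l}{\partial p^i}+\frac{\partial k^i}{\partial p^l}=0 . \ee
The solutions are $\bm k=\bm k_0+\bm\Omega\times\bm p$. Since $u_+$ is odd in $\bm p$, the field $\bm k$ is even and $\bm\Omega=0$. Also $\bm k_0\ne0$, because otherwise $u=0$. By Eq.~\eqref{eq:fact}, $B$ would be constant. Hence $Q>0$.

Next, multiply the first relation in Eq.~\eqref{eq:evenodd} by $\phi$ and use $\cA\phi=\bm Z\cdot\bm w$:
\be
\Dw=a_0\la\bm w,\nabla_0u_+\ra+\sum_jc_j\la\bm w,\nabla_ju_-\ra
\le\|\bm w\|\,\big[a_0\|\nabla_0u_+\|^2+\cN(u_-)\big]^{1/2} .
\ee
The last step is the Cauchy--Schwarz inequality with $a_0+\sum_jc_j^2/\lambda_j=1$. The bracket equals $D_s-Q$. Therefore $D_s\ge\Dw+Q>\Dw$.

\subsubsection{Dependence on the memory time}

Stretching sends $\cN\to\cN/\tau$ and $\cA\to\cA/\sqrt\tau$. For the stretched kernel put $y=u_+/\tau$ and $\psi=u_-/\sqrt\tau$. In terms of the unstretched operators, Eq.~\eqref{eq:evenodd} reads
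\be
-a_0L_0u_++\cN y-\cA\psi=v ,\qquad (\cN-\tau a_0L_0)\psi=\cA u_+ .
\ee
Let primes denote the same quantities at another value $\tau'$. Multiply the first equation by $u_+'$, move $\cA$ onto $u_+'$, and use the second equation at $\tau'$. This gives
\be D_s(\tau')=P(\tau,\tau')+\tau'R(\tau,\tau') , \label{eq:PR}\ee
where
\be
P(\tau,\tau')=a_0\la\nabla_0u_+,\nabla_0u_+'\ra+\cN(\psi,\psi') ,\qquad
R(\tau,\tau')=\cN(y,y')+a_0\la\nabla_0\psi,\nabla_0\psi'\ra .
\ee
Both are non-negative symmetric forms evaluated on the two solutions. Hence $2P(\tau,\tau')\le P(\tau,\tau)+P(\tau',\tau')$, and likewise for $R$. Inserting this in Eq.~\eqref{eq:PR} yields $D_s(\tau')\le P(\tau,\tau)+\tau'R(\tau,\tau)$. Since $R(\tau,\tau)=Q(\tau)/\tau$, we obtain
\be
D_s(\tau')\le D_s(\tau)+(\tau'-\tau)\frac{Q(\tau)}{\tau}\qquad\text{for all }\tau,\tau'>0 .
\ee
At each point the graph of $D_s$ has a supporting line above it with strictly positive slope. The function is therefore concave and strictly increasing.

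\subsubsection{Upper bounds}

Let $\tilde{\bm w}(\bm p)$ be any smooth field with $\nabla_0^*\cdot\tilde{\bm w}=v$ and with finite $\|\tilde{\bm w}\|$ and $\|\nabla_0\tilde{\bm w}\|$. Define $\tilde{\bm\rho}$ from it as in Eq.~\eqref{eq:rho}. Direct differentiation gives
\be
v=a_0\nabla_0^*\cdot\tilde{\bm w}-\cA(\bm Y\cdot\tilde{\bm w})+\sum_jc_j\nabla_j^*\cdot\tilde{\bm\rho} .
\ee
Multiplying by $u_+$ and using $\cA u_+=\cS u_-$, we find
\be
D_s=a_0\la\tilde{\bm w},\nabla_0u_+\ra+\cE(\bm Y\cdot\tilde{\bm w},u_-)+\sum_jc_j\la\tilde{\bm\rho},\nabla_ju_+\ra .
\ee
Here $\cE(\bm Y\cdot\tilde{\bm w})=(1-a_0)\|\tilde{\bm w}\|^2+a_0\|\tilde{\bm\rho}\|^2$. The Cauchy--Schwarz inequality and Eq.~\eqref{eq:evenodd} give $D_s^2\le(\|\tilde{\bm w}\|^2+\|\tilde{\bm\rho}\|^2)D_s$.

The choice $\tilde{\bm w}=\bm w$ completes the proof of Eq.~\eqref{eq:posbounds}. The choice $\tilde{\bm w}=T\bm n/\sigma$ gives a bound that contains only thermal averages. For the coefficient~\eqref{eq:BNTD}, together with Eq.~\eqref{eq:DwDE}, it reads
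\be
\frac{T}{A(\la E\ra+T)}<D_s\le\frac TA\Big\la\frac1{E+T}\Big\ra+\frac{\tau_mT^2}4\Big\la\frac{p^2}{E^2(E+T)^2}\Big\ra .
\label{eq:explicit}
\ee

\subsection{Negative tails: memory suppresses diffusion}
\label{sec:neg}

For $\epsilon=-1$ the sign of the effect is reversed:
\be \Dw-a_0\tau_m\|\nabla_0\bm w\|^2\le D_s<\Dw . \label{eq:negbounds}\ee

In this case $M$ is symmetric, $L$ is self-adjoint, and
\be
\cE(f)=\|\nabla_0f\|^2+\sum_j|a_j|\,\Big\|\nabla_0f-\frac{\lambda_j}{c_j}\nabla_jf\Big\|^2 .
\ee
Since $D_s=\la\bm w,\nabla_0u\ra=\cE(u)$, it follows that
\be
\Dw-D_s=\|\bm w-\nabla_0u\|^2+\sum_j|a_j|\,\Big\|\nabla_0u-\frac{\lambda_j}{c_j}\nabla_ju\Big\|^2 .
\ee
If the right side vanished, we would have $\nabla_0u=\bm w$ and $\nabla_ju=(c_j/\lambda_j)\bm w$. Equality of mixed derivatives would make $\bm w$ constant, which Eq.~\eqref{eq:fact} excludes. This proves the upper bound.

Self-adjointness also gives, for any $f$,
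\be D_s=2\la v,f\ra-\cE(f)+\cE(u-f) . \label{eq:dirichlet}\ee
For $f=\phi+\bm Y\cdot\bm w$ we have $\la v,f\ra=\Dw$ and $\cE(f)=\Dw+a_0\|\bm\rho\|^2$. This proves the lower bound.

\subsection{Exact range of the diffusion coefficient}
\label{sec:range}

We now ask how far memory can move $D_s$. The answer involves three Green--Kubo integrals of the \emph{white-noise} process: $\Dw$ and
\be
G_{vb}=\la v,(-L_0)^{-1}b\ra ,\qquad G_{bb}=\la b,(-L_0)^{-1}b\ra .
\ee
Define
\be
D_\infty(a_0)=\frac1{a_0}\left[\Dw-\frac{(1-a_0)\,G_{vb}^2}{a_0+(1-a_0)\,G_{bb}}\right] .
\label{eq:Dinf}
\ee
We will show that \emph{for fixed $a_0>0$, $a_0\ne1$, the values taken by $D_s$ over the kernels~\eqref{eq:K} form exactly the open interval with end points $\Dw$ and $D_\infty(a_0)$}. Moreover,
\be
D_\infty(a_0)\to\infty\quad(a_0\to0) ,\qquad D_\infty(a_0)\to0\quad(a_0\to\infty) .
\label{eq:Dinflim}
\ee

We begin with two strict inequalities. The field $\bm b=(\sigma/T-\dd\sigma/\dd E)\,\bm v$ is a constant multiple of $\bm v$ only if $\sigma=C_1+C_2e^{E/T}$. The growth assumption forces $C_2=0$, and $B$ is then constant. Thus $v$ and $b$ are linearly independent and $G_{vb}^2<\Dw G_{bb}$. Next, $b=\nabla_0^*\cdot\bm n$ implies
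\be 1-G_{bb}=\|\bm n-\nabla_0(-L_0)^{-1}b\|^2 , \ee
which is positive by Eq.~\eqref{eq:fact}. So $0<G_{bb}<1$, and the denominator in Eq.~\eqref{eq:Dinf} is positive. The limits~\eqref{eq:Dinflim} follow from
\be
\lim_{a_0\to0}a_0D_\infty=\Dw-\frac{G_{vb}^2}{G_{bb}}>0 ,\qquad
\lim_{a_0\to\infty}a_0D_\infty=\Dw+\frac{G_{vb}^2}{1-G_{bb}}<\infty .
\ee

To find the long-memory limit, take the trial function $\tilde u=f(\bm p)+\alpha\,\bm n\cdot\bm Y$ with
\be
f=\frac1{a_0}(-L_0)^{-1}\big[v-(1-a_0)\alpha b\big] ,\qquad \alpha=\frac{G_{vb}}{a_0+(1-a_0)G_{bb}} .
\ee
Equation~\eqref{eq:L} gives
\be
-L\tilde u=v+\bm Z\cdot\bm q ,\qquad \bm q=\alpha\bm n-\nabla_0f ,\qquad \la v,\tilde u\ra=D_\infty(a_0) .
\ee
The value of $\alpha$ is chosen so that $\la\bm n\cdot\bm q\ra=\alpha-\la b,f\ra=0$. The transverse components of $\la\bm q\ra$ vanish by symmetry.

Put $\chi_u=\tilde u-u$. Since $\la\bm q\ra=0$, the Poincar\'e inequality in $\bm p$ at fixed $\bm z$ (App.~\ref{app:tech}) gives
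\be
\min(a_0,1)\,\|\nabla_0\chi_u\|^2\le\cE(\chi_u)=\la\chi_u,\bm Z\cdot\bm q\ra
\le C\Big(\sum_jc_j^2\Big)^{1/2}\|\bm q\|\,\|\nabla_0\chi_u\| .
\ee
Under stretching, $\bm q$ is unchanged and $\sum_jc_j^2\propto1/\tau$. Because $D_\infty-D_s=\la\bm w,\nabla_0\chi_u\ra$, we conclude that
\be D_s(\tau)=D_\infty(a_0)+O(\tau^{-1/2})\qquad(\tau\to\infty) . \label{eq:long}\ee

For a positive tail, strict monotonicity now gives $D_s<D_\infty$. For a negative tail, $\la\tilde u,\bm Z\cdot\bm q\ra=0$, so $\cE(\tilde u)=D_\infty$. Equation~\eqref{eq:dirichlet} becomes $D_s=D_\infty+\cE(\chi_u)$. The last term vanishes only if $\bm q=0$. By Eq.~\eqref{eq:fact} this requires $\alpha=0$ and $f=0$, which is incompatible with $v\neq0$. Hence $D_s>D_\infty$.

It remains to see that all intermediate values occur. For $a_0>0$ the symmetric part of $M$ is positive definite, so the solution $u$, and with it $D_s$, depends continuously on $\tau$. By Eqs.~\eqref{eq:posbounds} and~\eqref{eq:negbounds}, $D_s\to\Dw$ as $\tau\to0$. Together with Eq.~\eqref{eq:long}, this proves the statement.

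In particular, positive tails give every value in $(\Dw,\infty)$ and negative tails give every value in $(0,\Dw)$. One exponential added to a white part is enough. For non-constant $B$, the integrated friction alone therefore places no restriction on $D_s$.

\subsection{Heavy-mass expansion}
\label{sec:mass}

Let $\theta=T/m$ and write $B(E)=A_0mT\,h(E/m)$, with $h(1)=1$ and $\beta=h'(1)$. Let $\chi(t)$ be the normalized momentum correlation of the \emph{non-relativistic} problem. It solves
\be \dot\chi(t)=-A_0\int_0^t\dd s\,K(t-s)\chi(s) ,\qquad \chi(0)=1 . \label{eq:chi}\ee
Appendix~\ref{app:mass} proves that, for every kernel~\eqref{eq:K},
\be
D_s=\frac{T^2}{\la B\ra}\Big[1+\beta^2\theta^2\Big(\frac56+\Phi\Big)+O(\theta^3)\Big] ,\qquad
\Phi=\frac{5A_0}8\int_0^\infty\!\chi^3\,\dd t-\frac1{2A_0}\int_0^\infty\!\chi\dot\chi^2\,\dd t-\frac1{24} .
\label{eq:Phi}
\ee
The remainder is uniform under fixed bounds on $1/h$, $h'$ and $h''$, and locally uniform in $\lambda_j/A_0$ at fixed weights. For white noise $\chi=e^{-A_0t}$ and $\Phi=0$, so $\Phi$ contains the whole memory effect at this order.

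For the exponential kernel, set $A_0=1$ and $\lambda=1/\tau_m$. Then $\ddot\chi+\lambda\dot\chi+\lambda\chi=0$ and $\dot\chi(0)=0$. Let $I_1=\int\chi^3$, $I_2=\int\chi\dot\chi^2$ and $I_3=\int\dot\chi^3$. Integrating the time derivatives of $\chi^2\dot\chi$, $\chi\dot\chi^2$ and $\dot\chi^3$ gives
\be
\lambda I_1=2I_2+\frac\lambda3 ,\qquad I_3=2\lambda I_2-\frac{2\lambda}3 ,\qquad I_3=-I_2 .
\ee
Hence $I_2=2\lambda/[3(1+2\lambda)]$, $I_1=1/3+4/[3(1+2\lambda)]$ and $\Phi=1/(1+2\lambda)$.

The coefficient~\eqref{eq:BNTD} has $A_0=A(1+\theta)$ and $\beta=1/(1+\theta)$. For the coefficients and kernel of Ref.~\cite{NTD} we therefore obtain
\be
D_s=\frac{T}{A(\la E\ra+T)}\left[1+\frac{T^2}{m^2}\left(\frac56+\frac{A\tau_m}{2+A\tau_m}\right)+O\Big(\frac{T^3}{m^3}\Big)\right] .
\label{eq:final}
\ee
This holds at any fixed $A\tau_m$, in both the overdamped and the oscillating regime.

Equation~\eqref{eq:final} shows why the Einstein estimate works well: it is exact through first order in $T/m$, and memory enters only at second order. For $m=1.27$~GeV, $T=0.2$~GeV, $A=0.2$~fm$^{-1}$ and $\tau_m=8$~fm, the memory term is about $1\%$ and the term $5/6$ is about $2\%$. These numbers are leading-order estimates, and higher orders need not be negligible for charm. The bounds~\eqref{eq:explicit} hold without any expansion.

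\section{Summary and outlook}

We have studied the spatial diffusion of a relativistic HQ using a generalized Langevin equation that preserves the J\"uttner distribution. The Green--Kubo integral is independent of the kernel precisely when $B$ is independent of the energy. Otherwise positive tails increase it, monotonically in $\tau_m$, and negative tails decrease it. For kernels with a white part, Eq.~\eqref{eq:Dinf} gives the exact extent of the change, which can be an arbitrarily large factor in either direction. This is a property of the infinite-time integral and is distinct from the finite-lifetime effect discussed in Ref.~\cite{NTD}.

For a single exponential and the coefficient~\eqref{eq:BNTD}, the effect is of order $T^2/m^2$ and is given by Eq.~\eqref{eq:final}. The non-relativistic result of Ref.~\cite{NTD} is recovered, while its relativistic conclusion holds only approximately. We have performed no simulations. The system~\eqref{eq:embed} can be integrated directly, and a kernel with a small white part and a long tail would provide the clearest numerical test.

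We have not obtained a closed expression for $D_s$ at general $T/m$ and finite $\tau_m$. Tails of mixed sign, power-law kernels, and different longitudinal and transverse diffusion coefficients also remain to be studied.

\appendix

\section{Stationarity and decay of correlations}
\label{app:tech}

The assumptions on $B$ imply that $\nabla_p\sigma$ and $\nabla_0^ib^k$ are bounded and that $|\bm b|^2\le CE$. Define
\be H=\frac ET-\ln\sigma+\frac12\sum_jz_j^2+\text{const}\ge1 . \ee
It has compact sublevel sets and satisfies $\nabla_0H=\bm b$ and $\nabla_jH=\bm z_j$. The antisymmetric part of $L$, which is $\cA$ for $\epsilon=+1$ and zero for $\epsilon=-1$, annihilates $H$.

\emph{Stationarity.} Equation~\eqref{eq:L} gives $LH\le a_0\nabla_0\cdot\bm b+3\sum_j\lambda_j\le C$. Solutions of Eq.~\eqref{eq:embed} therefore do not explode, and they are unique because the coefficients are smooth. Also $\la Lf\ra=0$ for every smooth $f$ of compact support. For a well-posed martingale problem this implies that $\pi$ is invariant (Ref.~\cite{EthierKurtz}, Theorem 4.9.17).

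\emph{Regularity and cutoffs.} For $a_0>0$ the operator $L$ is elliptic. For $a_0=0$ the fields $\nabla_j$ and their commutators with the drift span all directions. By H\"ormander's theorem~\cite{Hormander}, equations for $L$ or its adjoint $L^*$ with smooth data have smooth solutions.

Let $\zeta_R=\zeta(H/R)$, where $\zeta$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ beyond $2$. Then $\cA\zeta_R=0$ and $|\nabla_\alpha\zeta_R|^2\le C/R$. We follow the argument of Ref.~\cite{HelfferNier}. If $f\in L^2(\pi)$ solves $(1-L^*)f=0$, multiplication by $\zeta_R^2f$ gives
\be \|\zeta_Rf\|^2+\cE(\zeta_Rf)\le\frac CR\|f\|^2 , \ee
so $f=0$. The same holds with $L$ in place of $L^*$, and for $L_0$. Hence smooth functions of compact support are a core for these operators, and every $f\in L^2$ with $Lf\in L^2$ is in the domain of $L$. In particular, $\la f,-Lf\ra=\cE(f)$ on the domain.

The integrations by parts in the main text are justified by inserting $\zeta_R$. It commutes with $\cA$, and its gradient terms in $\cE$ vanish as $R\to\infty$.

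\emph{Two inequalities.} A log-concave probability measure satisfies a Poincar\'e inequality whose constant is at most a universal multiple of its second moment~\cite{Bobkov}. The J\"uttner measure is log-concave and $\sigma$ is bounded below. Thus $\|f-\la f\ra\|\le C\|\nabla_0f\|$ for functions of $\bm p$, and $L_0$ is invertible on odd functions.

For $\bm k=\nabla_0f$, two integrations by parts give
\be
\|L_0f\|^2=\la\nabla_0^lk^i,\nabla_0^ik^l\ra+\la(\nabla_0^lb^i)k^i,k^l\ra-\la[\nabla_0^l,\nabla_0^i]k^i,k^l\ra .
\ee
The commutator $[\nabla_0^l,\nabla_0^i]=(\partial_l\sigma)\nabla_0^i-(\partial_i\sigma)\nabla_0^l$ has bounded coefficients, and $\nabla_0^lk^i=\nabla_0^ik^l+[\nabla_0^l,\nabla_0^i]f$. Therefore $\|\nabla_0\bm k\|^2\le\|L_0f\|^2+C\|\bm k\|(\|\bm k\|+\|\nabla_0\bm k\|)$. For odd $f$ we conclude that
\be \|f\|+\|\nabla_0f\|+\|\nabla_0\nabla_0f\|\le C\|L_0f\| . \label{eq:H2}\ee

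\emph{Exponential decay.} We work with functions odd under $(\bm p,\bm z)\to(-\bm p,-\bm z)$. For $a_0>0$ the symmetric part of $M$ is positive definite. The Poincar\'e inequality for the product measure $\pi$ then gives $\cE(f)\ge C^{-1}\|f\|^2$, and $e^{tL}$ decays exponentially.

For $a_0=0$ we use a modified norm, as in Ref.~\cite{DMS}. Let $\Pi$ be the average over $\bm z$, and put $f_\perp=f-\Pi f$ and $c^2=\sum_jc_j^2$. Define the bounded operator $Jf=\bm Z\cdot\nabla_0g$, where $g=(-L_0)^{-1}\Pi f$. Then
\be L^*Jf=c^2\Pi f-(Z^iZ^l-c^2\delta^{il})\nabla_0^i\nabla_0^lg-\cN Jf . \ee
The last two terms have zero average over $\bm z$, and by Eq.~\eqref{eq:H2} their norm is at most $C\|\Pi f\|$. Hence
\be \la Lf,Jf\ra\ge c^2\|\Pi f\|^2-C\|f_\perp\|\,\|\Pi f\| . \ee
Furthermore, $\Pi Lf=-\nabla_0^*\cdot\Pi(\bm Zf)$, and $\nabla_0(-L_0)^{-1}\nabla_0^*$ is an orthogonal projection. This gives $\la f,JLf\ra\ge-c^2\|f_\perp\|^2$. Along $\dot f=Lf$ it follows that
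\be
\frac{\dd}{\dd t}\big(\|f\|^2-\delta\la f,Jf\ra\big)\le-(2\min_j\lambda_j-\delta c^2)\|f_\perp\|^2-\delta c^2\|\Pi f\|^2+\delta C\|f_\perp\|\,\|\Pi f\| .
\ee
For small $\delta>0$ the quantity differentiated is equivalent to $\|f\|^2$, and the right side is at most $-C^{-1}\|f\|^2$.

In all cases, then, $L^{-1}$ is bounded on odd functions. The bound depends only on $M$, on the Poincar\'e constant for $\nabla_0$, and on the suprema of $|\nabla_p\sigma|$ and $|\nabla_0\bm b|$.

\section{Derivation of the heavy-mass expansion}
\label{app:mass}

Use the variable $\bm x=\bm p/\sqrt{mT}$ and the units $1/A_0$ for time and $T^2/B(m)$ for $D_s$. Then
\be \sigma^2=h\big(\sqrt{1+\theta x^2}\big) ,\qquad \bm v=\frac{\bm x}{\sqrt{1+\theta x^2}} . \ee
For $\theta\le1$ the equilibrium density is at most $Ce^{-|\bm x|}$, and averages of polynomials differ from their Gaussian values by $O(\theta)$. The quantities listed at the end of App.~\ref{app:tech} are bounded uniformly in $\theta$. So are the constant in Eq.~\eqref{eq:H2} and the norm of $L^{-1}$. Taylor remainders of the coefficients grow at most polynomially in $\bm x$, so all error terms below hold in $L^2(\pi)$. We take $\bm n$ along the first axis.

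\emph{White-noise solution.} Let $\phi_1=x_1[1-\beta\theta(x^2+4)/6]$. Then
\be
-L_0\phi_1-v=(-\nabla_x+\bm v)\cdot(h\nabla_x\phi_1-\bm n) ,\qquad
h\nabla_x\phi_1-\bm n=\frac{\beta\theta}3\big[(x^2-2)\bm n-x_1\bm x\big]+O(\theta^2) .
\ee
The operator $(-\nabla_x+\bm x)\cdot$ annihilates the square bracket, so $-L_0\phi_1-v=O(\theta^2)$. By Eq.~\eqref{eq:H2}, $\phi$ and its first two $\nabla_0$ derivatives agree with those of $\phi_1$ up to $O(\theta^2)$.

Since $\la h\ra=1+3\beta\theta/2+O(\theta^2)$, the function inside Eq.~\eqref{eq:DwDE} is $-\beta\theta\,x_1(x^2-5)/6+O(\theta^2)$. The Gaussian average of $|\nabla_x[x_1(x^2-5)]|^2$ is $30$. Hence
\be \Dw=\frac1{\la h\ra}+\frac56\beta^2\theta^2+O(\theta^3) . \label{eq:Dwexp}\ee
Differentiating $\sigma\nabla_x\phi_1$ once more gives
\be
\rho^i=\beta\theta\,t_{ikl}Y^kx^l+O(\theta^2) ,\qquad
t_{ikl}=\frac16\big(-2n_i\delta_{kl}+n_k\delta_{il}-2n_l\delta_{ik}\big) .
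\label{eq:t}
\ee

\emph{An exact identity.} The analogue of Eq.~\eqref{eq:resid} for the adjoint is
\be
-L^*(\phi-\epsilon\bm Y\cdot\bm w)=v+r^\dagger ,\qquad
r^\dagger=-\epsilon a_0\nabla_0^*\cdot\bm\rho-\sum_jc_j\nabla_j^*\cdot\bm\rho .
\ee
As $\bm\rho$ is odd in $\bm z$, we have $\la\bm w,\bm\rho\ra=0$ and $\la\phi-\epsilon\bm Y\cdot\bm w,r\ra=-\epsilon a_0\|\bm\rho\|^2$. Combining the two equations,
\be D_s-\Dw=\epsilon a_0\|\bm\rho\|^2+\la r^\dagger,(-L)^{-1}r\ra . \label{eq:identity}\ee
For $a_0>0$ these equations are read in the weak sense.

Both $|\la r,f\ra|$ and $|\la r^\dagger,f\ra|$ are at most $C\|\bm\rho\|\,\cE(f)^{1/2}$. The right side of Eq.~\eqref{eq:identity} is thus a uniformly bounded quadratic form in $\bm\rho$. We may replace $\bm\rho$ by its leading term in Eq.~\eqref{eq:t} at a cost $O(\theta^3)$.

We may also replace $L$ and $\pi$ by their Gaussian forms at $\theta=0$. Indeed, the Gaussian Poisson equation with an odd cubic source has a cubic polynomial solution. That polynomial solves the full equation up to a relative error $O(\theta)$, and $L^{-1}$ is uniformly bounded.

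\emph{Gaussian calculation.} At $\theta=0$ the $\nabla_\alpha^*$ are creation operators. In terms of Wick products,
\be
r=\beta\theta\,t_{ikl}:\!\xi_1^i\xi_2^k\xi_3^l\!: ,\qquad
(\bm\xi_1,\bm\xi_2,\bm\xi_3)=(a_0\bm x-\bm Z,\ \bm Y,\ \bm x) .
\ee
The same formula holds for $r^\dagger$ with $(\bm\xi_1^\dagger,\bm\xi_2^\dagger,\bm\xi_3^\dagger)=(a_0\bm x+\epsilon\bm Z,\ -\epsilon\bm Y,\ \bm x)$. Equation~\eqref{eq:L} shows that
\be \bm\xi_1=-L\bm x ,\qquad \bm\xi_2=(-L)^{-1}\bm x-\bm x , \ee
and the $\bm\xi^\dagger$ obey these relations with $L^*$.

For one Cartesian component let $C_{\alpha\beta}(t)=\la\xi_\alpha^\dagger,e^{tL}\xi_\beta\ra$. This matrix is symmetric and is determined by $\chi=\la x_1,e^{tL}x_1\ra$, which solves Eq.~\eqref{eq:chi} and has $\int_0^\infty\chi=1$. With $g(t)=\int_t^\infty\chi\,\dd s-\chi(t)$,
\be
C_{11}=\ddot\chi ,\quad C_{13}=-\dot\chi ,\quad C_{33}=\chi ,\quad
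C_{23}=g ,\quad C_{12}=-\dot g ,\quad \dot C_{22}=-g-\dot g .
\ee
The initial values are $g(0)=0$, $C_{22}(0)=-\epsilon\tau_m$ and $\dot\chi(0^+)=-a_0$.

Wick's theorem gives one term for each permutation of the three factors. The contraction of $t_{ikl}$ with its permuted copy is $3/4$ for the identity and for the exchange $i\leftrightarrow l$. It is $1/4$ for the other four permutations. Therefore
\be
\frac{\la r^\dagger,(-L)^{-1}r\ra}{\beta^2\theta^2}
=\frac14\int_0^\infty\!\dd t\,\Big[3C_{22}\frac{\dd(\chi\dot\chi)}{\dd t}+\chi\dot g^2+\frac{\dd(g^2\dot\chi)}{\dd t}\Big] .
\ee
The last term integrates to zero. Integrating the first by parts produces the boundary term $-\tfrac34\epsilon a_0\tau_m$. It cancels the first term of Eq.~\eqref{eq:identity}, since $\|\bm\rho\|^2=\tfrac34\beta^2\theta^2\tau_m$ at this order. What remains is $\beta^2\theta^2\Phi$, with
\be \Phi=\frac14\int_0^\infty\!\dd t\,\big[3(g+\dot g)\chi\dot\chi+\chi\dot g^2\big] . \ee
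Using $\dot g=-\chi-\dot\chi$ and $\int\chi^2\dot\chi=-1/3$, we find
\be
3\!\int\!(g+\dot g)\chi\dot\chi=\frac12+\frac32\!\int\!\chi^3-3\!\int\!\chi\dot\chi^2 ,\qquad
\int\!\chi\dot g^2=-\frac23+\int\!\chi^3+\int\!\chi\dot\chi^2 .
\ee
Together with Eq.~\eqref{eq:Dwexp}, this proves Eq.~\eqref{eq:Phi}.

\section{Other time orderings of the friction term}
\label{app:order}

This appendix is a formal first-order perturbative calculation, and no result of the main text relies on it. Replace the square root under the integral in Eq.~\eqref{eq:GLE} by $[B(E_t)/B(E_s)]^\gamma$. All values of $\gamma$ have the same white-noise and non-relativistic limits, and $\gamma=0$ corresponds to simply inserting $\Gamma(E)$ in the memory integral.

Take the coefficient~\eqref{eq:BNTD}, the exponential kernel, and $A=1$. Since $\Gamma=1+\theta/2+O(\theta^2)$, the time at which $\Gamma$ is evaluated does not matter at first order. With $*$ denoting the memory convolution,
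\be
\dot{\bm x}=-K*\bm x+\bm\eta+\theta\Big[\frac{2+x^2}4\bm\eta-\frac12K*\bm x-\frac\gamma2\int\!\dd s\,K(t-s)(x_t^2-x_s^2)\bm x_s\Big] .
\ee
At first order, only the linear Wick component of the bracket contributes to stationary two-point functions. That component is
\be
\frac54\bm\eta+\Big(\frac12-\gamma\Big)(\nu\bm x-K*\bm x) ,\qquad
\nu=\int_0^\infty\!K\chi\,\dd t=\frac2{2+\tau_m} .
\ee
Similarly, $\bm v$ may be replaced by $(1-5\theta/2)\bm x$. The resulting linear equation gives
\be
\la x_1^2\ra=1+\frac{5\theta}2+\theta\Big(\frac12-\gamma\Big)\Big(2\nu\!\int\!\chi^2-1\Big) ,\qquad
D_s=\frac{(1-5\theta/2)^2(1+5\theta/4)^2}{[1+\theta(1/2-\gamma)(1-\nu)]^2} .
\ee
Using $\int\chi^2=(1+\tau_m)/2$ and restoring units, we obtain to first order
\be
\frac{\la p^2\ra}{\la p^2\ra_{\text{J\"uttner}}}=1+\Big(\frac12-\gamma\Big)\frac Tm\,\frac{A\tau_m}{2+A\tau_m} ,\qquad
\frac{D_s}{\Dw}=1-(1-2\gamma)\frac Tm\,\frac{A\tau_m}{2+A\tau_m} .
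\ee
Only $\gamma=1/2$ has the correct equilibrium. For any other value, $D_s$ depends on $\tau_m$ already at order $T/m$.

\begin{thebibliography}{99}
\bibitem{Svetitsky} B.~Svetitsky, Phys. Rev. D \textbf{37}, 2484 (1988).
\bibitem{MooreTeaney} G.~D.~Moore and D.~Teaney, Phys. Rev. C \textbf{71}, 064904 (2005).
\bibitem{He} M.~He, H.~van Hees, P.~B.~Gossiaux, R.~J.~Fries, and R.~Rapp, Phys. Rev. E \textbf{88}, 032138 (2013).
\bibitem{Ruggieri} M.~Ruggieri, Pooja, J.~Prakash, and S.~K.~Das, Phys. Rev. D \textbf{106}, 034032 (2022).
\bibitem{Prakash} J.~Prakash, L.~H.~Li, Y.~S.~Zhao, and Y.~Sun, arXiv:2604.07982.
\bibitem{Hong} J.~Hong, arXiv:2607.15618.
\bibitem{NTD} M.~Nair, J.~M.~Torres-Rincon, and S.~K.~Das, arXiv:2607.22403.
\bibitem{Lindner} B.~Lindner, New J. Phys. \textbf{9}, 136 (2007).
\bibitem{DunkelHanggi} J.~Dunkel and P.~H\"anggi, Phys. Rep. \textbf{471}, 1 (2009).
\bibitem{AngstFranchi} J.~Angst and J.~Franchi, J. Math. Phys. \textbf{48}, 083101 (2007).
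\bibitem{Petrosyan} A.~Petrosyan and A.~Zaccone, J. Phys. A \textbf{55}, 015001 (2022).
\bibitem{Baker} E.~Baker, M.~H.~Duong, and H.~D.~Nguyen, arXiv:2603.15088.
\bibitem{Ottobre} M.~Ottobre and G.~A.~Pavliotis, Nonlinearity \textbf{24}, 1629 (2011).
\bibitem{PSV} G.~A.~Pavliotis, G.~Stoltz, and U.~Vaes, arXiv:2007.16087.
\bibitem{Zwanzig} R.~Zwanzig, J. Stat. Phys. \textbf{9}, 215 (1973).
\bibitem{Lindenberg} K.~Lindenberg and V.~Seshadri, Physica A \textbf{109}, 483 (1981).
\bibitem{Ceriotti} M.~Ceriotti, G.~Bussi, and M.~Parrinello, J. Chem. Theory Comput. \textbf{6}, 1170 (2010).
\bibitem{KLO} T.~Komorowski, C.~Landim, and S.~Olla, \emph{Fluctuations in Markov Processes} (Springer, 2012).
\bibitem{HairerPavliotis} M.~Hairer and G.~A.~Pavliotis, J. Stat. Phys. \textbf{131}, 175 (2008).
\bibitem{Ye} X.~Ye, Y.~Wang, and Z.~Zhang, arXiv:2611.40263.
\bibitem{EthierKurtz} S.~N.~Ethier and T.~G.~Kurtz, \emph{Markov Processes: Characterization and Convergence} (Wiley, 1986).
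\bibitem{Hormander} L.~H\"ormander, Acta Math. \textbf{119}, 147 (1967).
\bibitem{HelfferNier} B.~Helffer and F.~Nier, \emph{Hypoelliptic Estimates and Spectral Theory for Fokker--Planck Operators and Witten Laplacians}, Lecture Notes in Mathematics Vol.~1862 (Springer, 2005).
\bibitem{Bobkov} S.~G.~Bobkov, Ann. Probab. \textbf{27}, 1903 (1999).
\bibitem{DMS} J.~Dolbeault, C.~Mouhot, and C.~Schmeiser, Trans. Amer. Math. Soc. \textbf{367}, 3807 (2015).
\end{thebibliography}

\end{document}
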